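\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{addendum}[definition]{Addendum}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Idoneal genera and Kneser neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brandhorst, Sonel and Veniani that the number of idoneal genera is finite. In rank at least 3, we replace the mass formula by an elementary count of neighbors at a single odd prime.
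\end{abstract}

\maketitle

\section{Introduction}

By a \emph{lattice} we mean a free \(\ZZ\)-module \(L\) of finite rank with a positive definite symmetric bilinear form \((x,y) \mapsto x \cdot y \in \ZZ\). We call \(x^2 = x \cdot x\) the \emph{square} of \(x\), and a vector of square \(1\) a \emph{unit vector}. The \emph{determinant} of \(L\) is that of the Gram matrix of a basis. Two lattices lie in the same \emph{genus} if they become isometric over \(\ZZ_p\) for all primes \(p\). The symbol \([a]\) stands for the lattice with Gram matrix \((a)\).

Euler's \emph{idoneal numbers} are the positive integers \(d\) such that \([1] \oplus [d]\) is alone in its genus, up to isometry (see Kani's survey \cite{Kani}). Brandhorst, Sonel and Veniani~\cite{BSV} studied the following analogue in arbitrary rank.

\begin{definition}
A genus is \emph{idoneal} if each of its lattices has a unit vector.
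\end{definition}

\begin{example}[{\cite[\S 2.1]{BSV}}]
The lattices \(\ZZ^9\) and \(\mathbf{E}_8 \oplus [1]\) make up a genus. Hence, an idoneal genus may contain more than one class.
\end{example}

Kani \cite[Problem~45]{Kani} asked for the list of these genera. The purpose of this paper is to give a simpler proof of the following result, which is \cite[Theorem~1.4]{BSV}.

\begin{theorem}[see \S\ref{subsec:finiteness}] \label{thm:main}
The set of idoneal genera, of all ranks together, is finite.
\end{theorem}

\begin{remark}
In rank \(2\), the statement is the finiteness of the set of idoneal numbers, which goes back to Chowla~\cite{Chowla} in 1934. This case is quoted from the literature in~\cite{BSV}. We add nothing to it, and only recall how it follows from theorems of Gauss and Siegel. The work in \cite{BSV}, and here, concerns rank at least \(3\).
\end{remark}

In that range the proof is elementary and gives explicit bounds.

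\begin{addendum}[see \S\ref{subsec:finiteness}] \label{add:bounds}
An idoneal genus of rank \(n \geq 3\) and determinant \(d\) satisfies \(n < 100\) and \(d < (4n)^{4n}\).
\end{addendum}

The proof in \cite{BSV} compares the masses of the genera of \(L\) and \(L \oplus [1]\). It relies on the Smith--Minkowski--Siegel formula, a case analysis of Jordan decompositions at all primes including \(2\), and estimates for the gamma function, the zeta function and Dirichlet \(L\)-series. None of these is needed for Addendum~\ref{add:bounds}. In exchange, the bounds of \cite{BSV} are much sharper, and they allow a computer enumeration showing that the largest rank is \(13\). We do not recover that enumeration.

Our argument runs as follows. Take a lattice \(L\) in an idoneal genus and a prime \(p > 4n\) not dividing \(d\). Most \(p\)-neighbors of \(L\) contain none of the unit vectors of \(L\). Each of these neighbors must contain a new unit vector, which gives a vector of square \(p^2\) in \(L\). The vectors obtained in this way span \(L \otimes \QQ\), which bounds the determinant. There are at least \(p^{n-2}\) of them, which bounds the rank.

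The tools are classical. Neighbors are due to Kneser~\cite{Kneser57}. The link between unit vectors in the neighbors and vectors of square \(p^2\) in \(L\) is the one behind Eichler's commutation relation~\cite{Eichler}. Choosing neighbors that avoid the short vectors of \(L\) is part of the method of Bacher and Venkov, as developed by Chenevier~\cite[\S 1.7]{Hunting}. Our count can be seen as a finite substitute for the average over a genus by which Conway and Thompson found unimodular lattices of large minimum \cite[Chapter~II, \S 9]{MH}; see \cite{Statistics} for the distribution of neighbors as \(p \to \infty\).

To bound the number of vectors from above, we use the bound of Delsarte, Goethals and Seidel~\cite{DGS} for sets with few distances, in a weak form proved by Koornwinder's method~\cite{Koornwinder}. Regev and Stephens-Davidowitz~\cite{RS} applied such bounds to integral lattices. Their estimate is too large for vectors of square \(p^2\) with \(p > 4n\), so we apply their idea to one coset of a sublattice at a time. Finally, the size of \(p\) is controlled by Chebyshev's argument, in the form given by Erd\H{o}s~\cite{Erdos}.

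\subsection{Contents of the paper}
All proofs are in Section~\ref{sec:idoneal}. No result of \cite{BSV} is used in them.

\section{Idoneal genera} \label{sec:idoneal}

In \S\ref{subsec:neighbors} we recall Kneser's construction and select a family of isotropic lines. In \S\ref{subsec:vectors} we estimate the number of vectors of square \(p^2\) from below and from above. The two estimates are compared in \S\ref{subsec:finiteness}.

Throughout, \(L\) is a lattice of rank \(n \geq 3\) and determinant \(d\), and \(p\) is an odd prime not dividing \(d\). Thus \(\bar L = L/pL\) is a nondegenerate quadratic space over \(\FF_p\). We write \(\bar x\) for the class of \(x \in L\). Lines and hyperplanes in \(\bar L\) are linear subspaces.

\subsection{Neighbors} \label{subsec:neighbors}

A line in \(\bar L\) is \emph{isotropic} if the form vanishes on it.

\begin{lemma}[Kneser \cite{Kneser57}] \label{lem:neighbor}
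For every isotropic line \(\ell \subset \bar L\), there is a lattice \(N \subset L \otimes \QQ\) in the genus of \(L\) such that each \(u \in N\) satisfies one of the following:
\begin{enumerate}
\item[(a)] \(u \in L\), and \(\bar u\) is orthogonal to \(\ell\);
\item[(b)] \(pu \in L\), and the class of \(pu\) spans \(\ell\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(v \in L\) such that \(\bar v\) spans \(\ell\), and \(w \in L\) such that \(p \nmid v \cdot w\). We have \(p \mid v^2\) and \((v + cpw)^2 \equiv v^2 + 2cp\,(v \cdot w) \pmod{p^2}\) for \(c \in \ZZ\). Replacing \(v\) by a suitable \(v + cpw\), we may therefore assume that \(p^2 \mid v^2\). Put
\[
M = \{ y \in L \mid y \cdot v \equiv 0 \bmod p \}, \qquad N = M + \ZZ\,\frac{v}{p}.
\]
The form is integral on \(N\). Since \(v \in M\) and \(v/p \notin L\), the lattice \(M\) has index \(p\) in \(N\), as it does in \(L\). Hence \(\det N = d\), and \(N \otimes \ZZ_q = L \otimes \ZZ_q\) for all primes \(q \neq p\). As \(p\) is odd, unimodular \(\ZZ_p\)-lattices of equal rank and determinant are isometric \cite[\S 92]{OMeara}. So \(N\) lies in the genus of \(L\).

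Every \(u \in N\) can be written as \(y + av/p\) with \(y \in M\) and \(0 \leq a < p\). Then (a) holds if \(a = 0\), and (b) holds otherwise.
\end{proof}

The next lemma is the place where the assumption \(n \geq 3\) is essential.

\begin{lemma} \label{lem:lines}
There is a set \(\Omega\) of \(p^{n-2}\) isotropic lines in \(\bar L\) such that each hyperplane contains at most \(2p^{n-3}\) of them.
\end{lemma}

\begin{proof}
A quadratic form in at least three variables over \(\FF_p\) has a nontrivial zero. Hence \(\bar L\) is an orthogonal sum \(\langle e,f \rangle \oplus W\), where \(e^2 = f^2 = 0\), \(e \cdot f = 1\), and \(W\) is nondegenerate of dimension \(n-2 \geq 1\). The vectors
\[
v_w = e + w - \tfrac12 w^2 f \qquad (w \in W)
\]
span distinct isotropic lines. Let \(\Omega\) be the set of these lines.

If \(\varphi\) is a nonzero linear form on \(\bar L\), then
\[
\varphi(v_w) = \varphi(e) + \varphi(w) - \tfrac12 \varphi(f)\, w^2 .
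\]
The three terms are homogeneous polynomials of degrees \(0\), \(1\) and \(2\) in the coordinates of \(w\), and they are not all zero. A nonzero polynomial of degree at most \(2\) in \(n-2\) variables over \(\FF_p\) has at most \(2p^{n-3}\) zeros. Indeed, as \(p > 2\), its leading homogeneous part is nonzero at some \(w_0 \neq 0\), so each of the \(p^{n-3}\) cosets of \(\FF_p w_0\) contains at most two zeros.
\end{proof}

\subsection{Vectors of square \texorpdfstring{\(p^2\)}{p squared}} \label{subsec:vectors}

Consider the finite set
\[
X = \{ x \in L \mid x^2 = p^2 \}.
\]

\begin{proposition}[Lower bound] \label{prop:lower}
If the genus of \(L\) is idoneal and \(p > 4n\), then
\[
|X| \geq p^{n-2} \qquad \text{and} \qquad d \leq p^{2n}.
\]
\end{proposition}

\begin{proof}
Two unit vectors \(u \neq \pm u'\) of \(L\) are orthogonal, because \(u \cdot u'\) is an integer of absolute value less than \(1\). Thus \(L\) has at most \(n\) pairs \(\pm u\) of unit vectors. Each pair defines a hyperplane \(\bar u^\perp \subset \bar L\). Let \(\Omega'\) be the set of lines of \(\Omega\) lying in none of these hyperplanes. By Lemma~\ref{lem:lines},
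\begin{equation} \label{eq:lines}
|\Omega'| \geq p^{n-2} - 2np^{n-3} > \tfrac12 p^{n-2} > 2p^{n-3}.
\end{equation}

Let \(\ell \in \Omega'\). Since the genus is idoneal, the lattice \(N\) of Lemma~\ref{lem:neighbor} has a unit vector \(u\). Case (a) is excluded by the definition of \(\Omega'\). Hence the two vectors \(\pm pu\) belong to \(X\), and the class of each spans \(\ell\). Distinct lines give disjoint pairs, so \(|X| \geq 2|\Omega'| \geq p^{n-2}\).

By \eqref{eq:lines} and Lemma~\ref{lem:lines}, no hyperplane contains all lines of \(\Omega'\). Therefore \(X\) contains vectors \(x_1,\dots,x_n\) whose classes form a basis of \(\bar L\). They generate a sublattice of finite index in \(L\), and Hadamard's inequality gives
\[
d \leq \det(x_i \cdot x_j) \leq x_1^2 \cdots x_n^2 = p^{2n}. \qedhere
\]
\end{proof}

\begin{proposition}[Upper bound] \label{prop:upper}
Whether or not the genus of \(L\) is idoneal,
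\[
|X| \leq \binom{n+15}{15} \Big( \frac{p+1}{2} \Big)^n .
\]
\end{proposition}

\begin{proof}
Put \(k = (p+1)/2\), and let \(Y\) be the intersection of \(X\) with one of the \(k^n\) cosets of \(kL\) in \(L\). For distinct \(x,y \in Y\), the number \((x-y)^2 = 2p^2 - 2\,x \cdot y\) is a positive multiple of \(k^2\), and it is at most \(4p^2 < 16k^2\). Hence, for \(x \in Y\), the polynomial function
\[
F_x(z) = \prod_{j=1}^{15} \big( 2p^2 - 2\,x \cdot z - jk^2 \big) \qquad (z \in L \otimes \RR)
\]
vanishes on \(Y \setminus \{x\}\), but not at \(x\). It follows that the \(F_x\) with \(x \in Y\) are linearly independent. The polynomials of degree at most \(15\) in \(n\) variables form a space of dimension \(\binom{n+15}{15}\), so \(|Y| \leq \binom{n+15}{15}\).
\end{proof}

\subsection{Finiteness} \label{subsec:finiteness}

It remains to choose \(p\). The inequality \(d \leq p^{2n}\) prevents \(d\) from being divisible by too many primes below \(p\).

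\begin{lemma} \label{lem:prime}
Suppose that the genus of \(L\) is idoneal, and let \(p\) be the least prime greater than \(4n\) which does not divide \(d\). Then \(p < 16n^2\).
\end{lemma}

\begin{proof}
Suppose not, so that \(t = \sqrt p > 4n \geq 12\). Write \(p = 2m+1\) and \(B = \binom{2m}{m}\). Since \(B\) is the largest of \(p\) binomial coefficients with sum \(2^{p-1}\), we have \(2^p \leq p^2 B\).

The exponent of a prime \(q\) in \(B\) is \(\sum_{i \geq 1} (\lfloor 2m/q^i \rfloor - 2 \lfloor m/q^i \rfloor)\). Each term is at most \(1\), and it vanishes if \(q^i \geq p\). So every prime power dividing \(B\) is less than \(p\). There are at most \(t-2\) primes \(q \leq t\), and together they contribute at most \(p^{t-2}\) to \(B\). A prime factor \(q > t\) of \(B\) occurs only once and satisfies \(4n < q < p\), so it divides \(d\) by the choice of \(p\). Thus \(B \leq p^{t-2} d\), and Proposition~\ref{prop:lower} yields
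\[
2^{t^2} = 2^p \leq p^t d \leq p^{t+2n} < p^{3t/2} = t^{3t}.
\]
Hence \(2^t < t^3\), which is false for \(t \geq 10\).
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add:bounds}]
Take \(L\) in the given genus and \(p\) as in Lemma~\ref{lem:prime}. By Proposition~\ref{prop:lower}, we have \(d \leq p^{2n} < (4n)^{4n}\). Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
p^{n-2} \leq \binom{n+15}{15} \Big( \frac{p+1}{2} \Big)^n .
\]
Since \((1+1/p)^n < e^{1/4} < 2\) and \(p < 16n^2\), it follows that
\begin{equation} \label{eq:rank}
2^n < 2p^2 \binom{n+15}{15} < 512\, n^4 \binom{n+15}{15}.
\end{equation}
The right-hand side is a polynomial in \(n\), so \(n\) is bounded.

Explicitly, \(\binom{115}{15} \leq 108^{15}/15! < 3 \cdot 10^{18}\), so for \(n = 100\) the right-hand side of \eqref{eq:rank} is less than \(10^{30} < 2^{100}\). Passing from \(n \geq 100\) to \(n+1\) multiplies it by \((1+\frac1n)^4 (1+\frac{15}{n+1}) < 2\). Hence \eqref{eq:rank} fails for all \(n \geq 100\).
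\end{proof}

For rank \(2\) we quote two classical facts. Let \(h(-4d)\) be the number of proper equivalence classes of primitive positive definite binary quadratic forms of discriminant \(-4d\), and let \(\omega(d)\) be the number of primes dividing \(d\).
\begin{itemize}
\item (Gauss; see \cite[\S 3.B]{Cox}.) These classes fall into at most \(2^{\omega(d)}\) genera, and all of these genera contain the same number of classes.
\item (Siegel \cite{Siegel}; see also \cite[Chapter~12]{Hua}.) For every \(\varepsilon > 0\), we have \(h(-4d) > d^{1/2-\varepsilon}\) for all sufficiently large \(d\).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Hermite's reduction theory, the lattices of a given rank and determinant form finitely many isometry classes \cite[(20.2)]{KneserBook}. Addendum~\ref{add:bounds} therefore leaves finitely many idoneal genera of rank at least \(3\). In rank \(1\), only \([1]\) has a unit vector.

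A unit vector spans an orthogonal summand, so an idoneal genus of rank \(2\) and determinant \(d\) is the genus of the form \(x^2 + dy^2\). Every form in this genus represents \(1\), and so is properly equivalent to \(x^2 + dy^2\). By Gauss's theorem,
\[
h(-4d) \leq 2^{\omega(d)} \leq 2^6 d^{1/4},
\]
where we used that \(2 \leq q^{1/4}\) for all but six primes \(q\). By Siegel's theorem, this holds for only finitely many \(d\).
\end{proof}

\end{document}
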